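\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\tr}{tr}

\title[]{Anisotropic KPZ signature from limit shapes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Toninelli proved that if the hydrodynamic equation $\partial_th=v(\nabla h)$ of a two-dimensional growth model preserves the Euler-Lagrange equation of a surface tension $\sigma$, then $\det(D^2v)\le0$. We prove their theorem in a few lines, starting from the fact that the inverse Hessian of $h$ moves along a characteristic with constant velocity $-D^2v$. The argument shows that preservation amounts to the linear equation $\tr[(D^2\sigma)^{-1}D^2v]=0$, so that the determinant is strictly negative wherever $D^2v\ne0$. For dimer models this is the Laplace equation on the spectral curve, which accounts for the harmonicity of $v$ with almost no computation.
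\end{abstract}

\maketitle

\section{Introduction}

On large scales, a randomly growing interface is expected to follow a deterministic equation $\partial_th=v(\nabla h)$, where $v(\rho)$ is the mean speed of a flat interface of slope $\rho$. In two dimensions, the function $v$ should also determine the size of the fluctuations. According to a prediction of Wolf \cite{Wolf}, they grow like a power of time and distance when $\det(D^2v(\rho))>0$, and the corresponding exponents vanish when $\det(D^2v(\rho))\le0$. The second inequality is known as the Anisotropic KPZ (AKPZ) signature.

Borodin and Toninelli \cite[Th.~2.1]{BT} discovered a general reason for this signature: it holds whenever the growth equation maps equilibrium shapes of some interface model to equilibrium shapes. The purpose of this note is to give a simpler proof of their theorem. The hypotheses are the same, and the conclusion is sharper.

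\subsection{Earlier results on the AKPZ signature}

The sign of $\det(D^2v)$ was first obtained from explicit formulas for $v$. This was done for the Gates-Westcott model in \cite{PS}, for a dynamics on lozenge tilings in \cite{BF}, and for dynamics on domino tilings in \cite{CFT,CT1}.

The proof of the general theorem in \cite{BT} differentiates the Euler-Lagrange equation in time along a characteristic. The result is a relation, quadratic in the Hessian of $h$, from which a definite $D^2v$ is excluded by contradiction, through a matrix square root and a case analysis. A separate and much longer computation \cite[Sec.~3]{BT} shows that, for dimer models, preservation of equilibrium shapes corresponds to harmonicity of $v$ in the complex coordinate of Kenyon and Okounkov \cite{KO}.

Two later works are close in spirit to this note. Chhita and Toninelli \cite{CT2} showed that the speed of domino shuffling at slope $\rho$ is the intercept of the plane of slope $\rho$ tangent to the limit shape of the Aztec diamond, and they proved that $\det(D^2v)<0$ at the liquid slopes of that model. Kenyon and Prause \cite[Th.~3.1]{KP} showed, for a general surface tension, that the intercept of the tangent plane to an equilibrium shape solves a linear elliptic equation in isothermal coordinates. Neither result is used below.

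\subsection{Preservation of equilibrium shapes as a linear condition}

Like the original proof, ours starts from the constancy of the slope along characteristics. We differentiate this fact once, in space. If $H_t$ is the Hessian of the height at time $t$ on a characteristic of slope $\rho$, the outcome is
\[
t\,D^2v(\rho)=H_0^{-1}-H_t^{-1}.
\]
Suppose for a moment that the Hessian of the surface tension at $\rho$ is the identity. Then the Euler-Lagrange equation says that $H_0$ and $H_t$ are traceless. The inverse of a traceless $2\times2$ matrix is traceless, so $D^2v(\rho)$ is traceless too, and its eigenvalues are opposite. This is the whole argument.

The displayed identity is the integrated form of the evolution equation for the Hessian used in \cite{BT}. Behind it are two classical properties of the Legendre transform: it linearizes planar quasilinear equations whose coefficients depend only on the gradient \cite[Ch.~I]{CH}, and it turns the Hamilton-Jacobi flow into a translation, as in Hopf's formula \cite{Hopf}. Our contribution is to combine them at the level of a single $2\times 2$ matrix. This eliminates the shape $h$ and leaves a linear equation for $v$, from which both the signature and the harmonicity can be read off.

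Section \ref{sec:main} contains the proof of the main theorem, and Section \ref{sec:dimer} treats dimer models. The textbook facts about characteristics that both proofs start from are taken for granted in \cite{BT}; for completeness we verify them in Appendix \ref{app}.

\section{Inverse Hessians and AKPZ signature}
\label{sec:main}

The setting is that of \cite[Sec.~2]{BT}. The allowed slopes form a convex set $N\subset\mathbb R^2$, on which we are given a speed $v$ and a convex surface tension $\sigma$. We write $\Sigma(\rho)=D^2\sigma(\rho)$. As in the proof in \cite{BT}, being $C^2$ at a point means being $C^2$ in a neighborhood of it. Positive definiteness is always meant in the strict sense.

An equilibrium shape is a local minimizer $h_0$ of $\int\sigma(\nabla h_0)\,dx$. Where $h_0$ is $C^2$, with a slope in the interior of $N$ at which $\sigma$ is $C^2$, it solves the Euler-Lagrange equation
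\begin{equation}
\label{eq:EL}
\mathcal L[h_0]:=\tr\big[\Sigma(\nabla h_0)\,D^2h_0\big]=0 .
\end{equation}
Let $h(t)=h(\cdot,t)$ be the viscosity solution, assumed to exist, of
\begin{equation}
\label{eq:HJ}
\partial_th=v(\nabla h),\qquad h(0)=h_0 .
\end{equation}
If $h_0$ is $C^2$ at $x$ and $v$ is $C^2$ at $\nabla h_0(x)$, then $h$ is $C^2$ near $(x,0)$ and its gradient is constant along characteristics:
\begin{equation}
\label{eq:char}
\nabla h\big(y-t\,Dv(\nabla h_0(y)),\,t\big)=\nabla h_0(y)
\end{equation}
for $y$ near $x$ and small $t\ge0$.

The following is \cite[Th.~2.1]{BT}, with \eqref{eq:lin} and the case of equality added to the conclusion.

\begin{thm}
\label{thm:main}
Suppose that $v$ and $\sigma$ are $C^2$ at an interior point $\rho$ of $N$, and that $\Sigma(\rho)$ is positive definite. Let $h_0$ be an equilibrium shape, $C^2$ at a point $x$, such that
\begin{itemize}
\item $\nabla h_0(x)=\rho$ and $D^2h_0(x)\ne0$;
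\item $\mathcal L[h(t)]=0$ in a neighborhood of $x$, for all small $t$.
\end{itemize}
Then
\begin{equation}
\label{eq:lin}
\tr\big[\Sigma(\rho)^{-1}D^2v(\rho)\big]=0,
\end{equation}
and $\det(D^2v(\rho))\le0$, with equality only if $D^2v(\rho)=0$.
\end{thm}

\begin{lem}
\label{lem}
Let $Q,S$ be real symmetric $2\times2$ matrices, with $Q$ positive definite and $S\ne0$. If $\tr(QS)=0$, then $\det S<0$ and $\tr(Q^{-1}S^{-1})=0$.
\end{lem}

\begin{proof}
After a rotation, $S=\operatorname{diag}(s_1,s_2)$ and $Q_{11}s_1+Q_{22}s_2=0$. Since $Q_{11},Q_{22}>0$, this forces $s_1s_2<0$. The same equation, divided by $s_1s_2\det Q$, reads $\tr(Q^{-1}S^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Sigma=\Sigma(\rho)$, $M=D^2v(\rho)$, $x_t=x-tDv(\rho)$ and $H_t=D^2h(x_t,t)$, and fix a small $t>0$. Differentiating \eqref{eq:char} in $y$ at $y=x$ gives
\begin{equation}
\label{eq:H}
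H_t\,(I-tMH_0)=H_0 .
\end{equation}
In particular $H_t\neq0$. The slope at $(x_t,t)$ is $\rho$, so the Euler-Lagrange equation gives $\tr(\Sigma H_0)=\tr(\Sigma H_t)=0$. By the lemma, $H_0$ and $H_t$ are invertible and $\tr(\Sigma^{-1}H_0^{-1})=\tr(\Sigma^{-1}H_t^{-1})=0$. Now \eqref{eq:H} becomes
\begin{equation}
\label{eq:key}
tM=H_0^{-1}-H_t^{-1},
\end{equation}
whence $\tr(\Sigma^{-1}M)=0$. By the lemma again, $M=0$ or $\det M<0$.
\end{proof}

Only one positive time was used. The argument can also be read backwards.

\begin{prop}
\label{prop:conv}
Let $v,\sigma,\rho$ be as in the first sentence of Theorem \ref{thm:main}, and assume \eqref{eq:lin}. Suppose that $h$ is $C^2$ near the segment $\{(x_s,s):0\le s\le t\}$, where $x_s=x-sDv(\rho)$. If $\nabla h_0(x)=\rho$ and $\mathcal L[h_0](x)=0$, then $\mathcal L[h(t)](x_t)=0$.
\end{prop}

\begin{proof}
The smoothness assumption ensures that \eqref{eq:char} holds at time $t$ for $y$ near $x$ (see Appendix \ref{app}), so \eqref{eq:H} holds. If $H_0=0$, it gives $H_t=0$. Otherwise the lemma shows that $H_0$ is invertible and $\tr(\Sigma^{-1}H_0^{-1})=0$. Then $H_t$ is invertible by \eqref{eq:H}, and \eqref{eq:lin} and \eqref{eq:key} give $\tr(\Sigma^{-1}H_t^{-1})=0$. The lemma turns this into $\tr(\Sigma H_t)=0$.
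\end{proof}

\begin{rem}
Geometrically, \eqref{eq:HJ} lifts the tangent plane of slope $\rho$ at speed $v(\rho)$, so its intercept is $c_t(\rho)=c_0(\rho)+tv(\rho)$. As $D^2c_t=-H_t^{-1}$, identity \eqref{eq:key} is the second derivative of this relation. This is the link with the intercept functions of \cite{CT2,KP}.
\end{rem}

\section{Dimer model: harmonicity of $v$}
\label{sec:dimer}

Let now $\sigma$ be the surface tension of a periodic bipartite planar dimer model with characteristic polynomial $P(z,w)$, and let $\rho$ be a liquid slope; see \cite{KOS} for these notions. We use the following facts from \cite[Secs.~1.4, 2.1, 2.3]{KO}, with $z,w$ conjugated to match the convention of \cite{BT}. Near $\rho$, the function $\sigma$ is analytic and $\Sigma$ is positive definite. The slope $\rho$ corresponds to a point $(z_0,w_0)\in(\mathbb C\setminus\{0\})^2$ of the curve $P=0$, near which the curve is the graph of a holomorphic function $w(z)$. For suitable branches of the argument,
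\[
p(z)=\tfrac1\pi\big(-\arg w(z),\,\arg z\big)
\]
is a local diffeomorphism at $z_0$ with $p(z_0)=\rho$, and $D\sigma(p(z))=(\log|z|,\log|w|)$. In other words, writing $D\sigma=(\sigma_1,\sigma_2)$,
\begin{equation}
\label{eq:zw}
\log z=\sigma_1(p)+i\pi p_2,\qquad \log w=\sigma_2(p)-i\pi p_1 .
\end{equation}

A $C^2$ profile $h$ with slope near $\rho$ defines functions $z(x),w(x)$ through $p(z)=\nabla h$. By \eqref{eq:zw},
\begin{equation}
\label{eq:Burgers}
\frac{z_{x_1}}z+\frac{w_{x_2}}w=\mathcal L[h],
\end{equation}
and the vanishing of the left-hand side is the complex Burgers equation of \cite{KO}. Set $f(z)=v(p(z))$, and let $\Delta$ be the Laplacian in $(\Re z,\Im z)$. The next two statements are \cite[Th.~3.2]{BT} and a local form of \cite[Th.~3.3]{BT}.

\begin{thm}
\label{thm:harm}
If the hypotheses of Theorem \ref{thm:main} hold at the liquid slope $\rho$, then $\Delta f(z_0)=0$.
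\end{thm}

\begin{thm}
\label{thm:conv}
Suppose that $f$ is harmonic near $z_0$. Let $h_0$ be an equilibrium shape, $C^2$ at $x$, with $\nabla h_0(x)=\rho$. Then $h(t)$ solves the complex Burgers equation along each characteristic issued from a point near $x$, for as long as $h$ is $C^2$ around that characteristic. In particular, it does so on $A\times[0,T]$ for some neighborhood $A$ of $x$ and some $T>0$.
\end{thm}

\begin{rem}
In \cite[Th.~3.3]{BT} the conclusion is stated on any cylinder $A\times[0,T]$ where the solution is smooth enough. We make no claim about characteristics that enter the smooth region from outside. The argument of \cite{BT}, which invokes uniqueness for a first-order initial value problem, implicitly needs a restriction of the same kind.
\end{rem}

\begin{proof}[Proof of Theorems \ref{thm:harm} and \ref{thm:conv}]
Let $J$ be the Jacobian matrix of $p$, with columns $a=\partial_{\Re z}p$ and $b=\partial_{\Im z}p$. The Cauchy-Riemann equations for the two functions in \eqref{eq:zw} are
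\[
\Sigma a=\pi(b_2,-b_1),\qquad \Sigma b=\pi(-a_2,a_1).
\]
Hence $J^{T}\Sigma J=\pi\det(J)\,I$. (This is the known fact that $z$ is an isothermal coordinate, cf.\ \cite{KP}.) Since $J$ is invertible, it follows that $JJ^T=\pi\det(J)\,\Sigma^{-1}$. Both components of $p$ are harmonic, so the chain rule gives
\begin{equation}
\label{eq:Lap}
\Delta f=\tr\big[J^T\,D^2v\,J\big]=\pi\det(J)\,\tr\big[\Sigma^{-1}D^2v\big].
\end{equation}
Thus $\Delta f(z)=0$ if and only if \eqref{eq:lin} holds at the slope $p(z)$. Theorem \ref{thm:harm} now follows from Theorem \ref{thm:main}. Theorem \ref{thm:conv} follows from Proposition \ref{prop:conv} and \eqref{eq:Burgers}, because the characteristics issued near $x$ fill a neighborhood of $(x,0)$.
\end{proof}

\subsection{Two examples}

Formula \eqref{eq:Lap} and Lemma \ref{lem} show directly that a harmonic speed has AKPZ signature, as anticipated in \cite[Rem.~3.4]{BT}. To get a strict inequality, one only has to check that $D^2v\neq0$.

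Take $f(z)=\pi^{-1}\Im z$ on the upper half-plane. For the honeycomb lattice, where $w=1-z$, this is up to sign the speed found in \cite{BF}. For the square grid, where $w=(z+1)/(z-1)$, it is the speed found in \cite{CFT}; see \cite[Sec.~3.1]{BT}. Suppose that $D^2v(\rho)=0$ and let $c=Dv(\rho)$. Then the first and second derivatives of
\[
\pi\big(f(z)-c\cdot p(z)\big)=\Im F(z),\qquad F=z+c_1\log w-c_2\log z,
\]
vanish at $z_0$. The real rational function $F'$ therefore has multiple zeros at both $z_0$ and $\bar z_0$. This is impossible, since $F'(\infty)=1$ and $F'$ has at most three poles, all simple. So $\det(D^2v)<0$ at every liquid slope in both models.

\appendix
\section{Characteristics and viscosity solutions}
\label{app}

We verify the standard facts around \eqref{eq:char}, by the method of characteristics \cite[Ch.~3]{Evans} and a cone of dependence argument as in \cite{CL}. Assume that $h_0$ is $C^2$ at $x$ and that $v$ is $C^2$ at $\rho=\nabla h_0(x)$.

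Write $p=\nabla h_0(y)$ and $X=y-tDv(p)$. The map $(y,t)\mapsto(X,t)$ is a local $C^1$ diffeomorphism at $(x,0)$, so we may define
\[
u(X,t)=h_0(y)+t\,[v(p)-p\cdot Dv(p)] .
\]
Then $du=p\cdot dX+v(p)\,dt$. Hence $u$ is a $C^2$ solution of \eqref{eq:HJ} near $(x,0)$, and it satisfies \eqref{eq:char}.

To see that $h=u$ near $(x,0)$, recall that the viscosity solution $h$ is continuous and has the following property \cite{CEL}. If $\varphi$ is $C^1$ and $h-\varphi$ has a local maximum at a point with $t>0$, then $\partial_t\varphi\le v(\nabla\varphi)$ there. At a local minimum the inequality is reversed.

Choose $\delta,L>0$ such that $v$ is $L$-Lipschitz on the closed ball of radius $2\delta$ around $\rho$. Choose $r,T>0$ with $LT<r$ such that $u$ is defined and $|\nabla u-\rho|\le\delta$ on $K=\{|y-x|\le2r\}\times[0,T]$. Take $g\in C^1(\mathbb R)$ with $g=0$ on $(-\infty,r]$, $0\le g'\le\delta$ and $g(2r)>0$. By decreasing $T$, we may assume that $|h-u|<g(2r)$ on $K$. For $\epsilon>0$ let
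\[
\psi(y,t)=g(|y-x|+Lt)+\frac{\epsilon}{T-t},\qquad 0\le t<T.
\]
This function is $C^1$, with $|\nabla\psi|\le\delta$ and $\partial_t\psi>L|\nabla\psi|$. Therefore $\partial_t(u+\psi)>v(\nabla u+\nabla\psi)$, and $h-u-\psi$ has no local maximum in the interior of $K$. It is negative for $t=0$ and for $|y-x|=2r$, and it tends to $-\infty$ as $t\to T$. Thus $h-u\le\psi$, and symmetrically $u-h\le\psi$. Letting $\epsilon\to0$ gives $h=u$ for $|y-x|+Lt\le r$, $t<T$.

Finally, \eqref{eq:char} persists for as long as $h$ is $C^2$ around the characteristic. Indeed, $q(s)=\nabla h(y-sDv(p),s)$ satisfies $q(0)=p$ and, while $q$ is close to $p$,
\[
q'=D^2h\,[Dv(q)-Dv(p)].
\]
Since $Dv$ is Lipschitz near $p$, Gronwall's inequality gives $q\equiv p$.

\end{document}
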